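\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\overline{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\title[Learning opinions in the Hegselmann--Krause model]{Learning opinions in the Hegselmann--Krause model: convergence for a continuum of agents and related freezing times}
\author{Claude}
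\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hegselmann--Krause dynamics as a fictitious play on random variables in a potential game. For an arbitrary population with bounded opinions in $\R^d$, we prove that almost every agent travels a finite distance and that opinions converge to finitely many clusters. This proves the convergence conjecture of Blondel, Hendrickx and Tsitsiklis for a continuum of agents, in every dimension and for general influence kernels and learning rates. We then turn to populations of $n$ agents. In any fixed dimension, they freeze after $O(n^2)$ steps if they start in a fixed bounded set, and after $O(n^{3.9})$ steps whatever their starting positions. For $d\geq 2$, the previous bound was $O(n^4)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction on bounded confidence models}
In the model of Krause \cite{K} and Hegselmann and Krause \cite{HK}, each agent holds an opinion. At every step, all agents replace their opinion by the average of those lying within distance one of it. The same iteration is used in statistics under the name of blurring mean shift \cite{Cheng}. A finite population stops moving after finitely many steps, but the number of steps is not bounded uniformly in its size. Finite populations therefore do not determine the long time behaviour of a continuum.

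Blondel, Hendrickx and Tsitsiklis \cite{BHT} introduced the model with a continuum of agents. The agents are the points of a probability space $(\Omega,\mathcal F,\PP)$, their opinions form a bounded random variable $X_t$, and
\begin{equation}\label{eq:HK}
X_{t+1}(\omega)=\frac{\int_\Omega \one_{\{|X_t(\omega)-X_t(\omega')|<1\}}X_t(\omega')\,\PP(d\omega')}{\int_\Omega \one_{\{|X_t(\omega)-X_t(\omega')|<1\}}\,\PP(d\omega')}.
\end{equation}
For real opinions, they proved that $X_{t+1}-X_t$ tends to $0$ in measure and that $X_t$ approaches the \emph{set} of clustered profiles. They conjectured that $X_t$ converges to a \emph{single} clustered profile. What has to be excluded is a perpetual slow drift of the clusters, driven by groups of agents of vanishing mass.

\subsection{The dynamics as a fictitious play}
Let $w$ be an influence kernel. Given the profile $X_t$, suppose that agent $\omega$ pays
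\[
J(x;\omega,X_t)=\int_\Omega w\big(|X_t(\omega)-X_t(\omega')|\big)\,|x-X_t(\omega')|^2\,\PP(d\omega')
\]
for expressing the opinion $x\in\R^d$. This cost is strongly convex in $x$ for almost every agent. Given learning rates $(\eta_t)_{t\in\mathbb N}\subset[0,1]$, we consider the procedure
\begin{equation}\label{eq:FP}
\left\{\begin{array}{l}
\widehat X_t(\omega)=\operatorname{argmin}_{x}J(x;\omega,X_t),\\[2pt]
X_{t+1}=(1-\eta_t)X_t+\eta_t\widehat X_t .
\end{array}\right.
\end{equation}
We recover \eqref{eq:HK} with $w=\one_{[0,1)}$ and $\eta_t=1$.

Best responses are averaged here as random variables, agent by agent, and their laws are never mixed. This is the learning rule that Meynard \cite{Mey} studies for potential mean field games, and we take the use of learning rates from that work. Along such a rule, convexity of the individual cost makes the potential decrease by the learning rate times a squared Hilbert distance between the profile and its best response. In our game the potential is
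\[
\cJ(X)=\iint_{\Omega^2}\Phi\big(|X(\omega)-X(\omega')|\big)\,\PP(d\omega)\PP(d\omega'),\qquad \Phi(r)=\int_0^r2s\,w(s)\,ds .
\]
For the classical model, the decrease of $\cJ$ is due to \cite{RMF,BHT}, and a game theoretic reading appears in \cite{EB}.

Such a decrease only describes limit points, as it does in \cite{BHT,Mey}. We use it as a finite budget, which pays for the errors in a second functional: the second moment of the opinions, weighted by the mass of the cluster to which each agent belongs.

\subsection{Main results and related literature}
Our main result is Theorem \ref{thm:main}. For every bounded initial profile in $\R^d$, almost every trajectory of \eqref{eq:FP} has finite length. If $\sum_t\eta_t=+\infty$, the limit consists of finitely many clusters at mutual distance at least one. No regularity of the initial profile is needed. The case \eqref{eq:HK} with $d=1$ is the conjecture of \cite{BHT}.

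The closest earlier results are the following. Mirtabatabaei, Jia and Bullo \cite{MJB} treat weak convergence of the law for \eqref{eq:HK} in dimension one, for initial laws with a density and under additional assumptions. Wedin and Hegarty \cite{WH1} show that a regular initial profile need not lead to consensus. For \emph{symmetric} variants of the model, in which the influence received by an agent is not divided by the mass of its neighbourhood, convergence was established by Canuto, Fagnani and Tilli \cite{CFT} and by Hendrickx and Olshevsky \cite{HO}. In these variants the moments of convex functions decrease. The normalisation in \eqref{eq:HK} destroys this property, and our second functional is a substitute for it. Weighted moments are a known tool for products of stochastic matrices, see Touri and Nedi\'c \cite{TN}. The quantities that we prove to be summable are mean field versions of Chazelle's total $s$-energy \cite{Ch}, for $s=2$ and $s=1$. To our knowledge, convergence of \eqref{eq:HK} was open for general profiles when $d=1$, and in all higher dimensions.

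The second part of the article concerns the number of steps that $n$ agents need in order to freeze. In dimension one it is $O(n^3)$ \cite{BBCN,MT}. In higher dimension, the polynomial bound of \cite{BBCN} was improved to $O(n^8)$ by Etesami and Ba\c{s}ar \cite{EB}, and then to $O(n^4)$ by Martinsson \cite{Mar}, which is the best bound known to us. Configurations needing $\Omega(n^2)$ steps are given in \cite{BBCN,WH2}. We prove the bound
\[
C_d\,\min\big\{R^4n^2,\ n^{39/10}\big\}
\]
for initial opinions in a ball of radius $R\geq1$ (Corollary \ref{cor:bounded} and Theorem \ref{thm:freezing}). This does not close the gap with the lower bound, and our constant depends on $d$ whereas that of \cite{Mar} does not.

\subsection{Technical setting and notations}
The space $(\Omega,\mathcal F,\PP)$ is arbitrary, so it may be finite, atomless or of mixed type. For a random variable $Y$, we write $Y$ and $Y'$ for the maps $(\omega,\omega')\mapsto Y(\omega)$ and $(\omega,\omega')\mapsto Y(\omega')$. We denote by $\E'$ the integral in $\omega'$ and by $\EE$ the integral over $\Omega^2$. We work under the following two assumptions.

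\begin{hyp}\label{hyp:kernel}
The kernel $w:[0,\infty)\to[0,1]$ is non increasing, positive on $[0,1)$ and zero on $(1,\infty)$. There exists $L\geq1$ such that $w(r)\geq1-Lr$ for all $r\geq0$.
\end{hyp}

\begin{hyp}\label{hyp:bounded}
There exists $R\geq1$ such that $|X_0|\leq R$.
\end{hyp}

Both $\one_{[0,1)}$ and $\one_{[0,1]}$ are admissible, with $L=1$. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $L$. We set
\[
Z_t=X_t-X_t',\qquad r_t=|Z_t|,\qquad a_t=w(r_t),\qquad m_t=\E'[a_t],\qquad \Delta_t=\widehat X_t-X_t,
\]
so that
\begin{equation}\label{eq:Delta}
m_t\Delta_t=-\E'[a_tZ_t],\qquad X_{t+1}=X_t+\eta_t\Delta_t .
\end{equation}
Almost every agent has its opinion in the support of the law of $X_t$, hence $m_t>0$ almost surely. We put $\Delta_t=0$ where $m_t=0$. New opinions are convex combinations of old ones, so $|X_t|\leq R$ for all $t$.

We fix $\rho=1/(12L)$, so that $w\geq\frac12$ on $[0,6\rho]$. We introduce the Lipschitz cutoff $k(r)=\min\{1,(2-r/\rho)^+\}$ and set
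\[
k_t=k(r_t),\qquad \widetilde m_t=\E'[k_t].
\]
For an agent inside a tight cluster, $\widetilde m_t$ is the mass of that cluster. We have
\begin{equation}\label{eq:ak}
k_t\leq2a_t,\qquad |a_t-k_t|\leq C\,a_tr_t .
\end{equation}
Indeed, $k_t$ vanishes unless $r_t<2\rho$, and in that case $a_t\geq\frac12$. If $r_t\leq\rho$, then $|a_t-k_t|=1-a_t\leq2La_tr_t$. If $r_t>\rho$, then $|a_t-k_t|\leq a_t\leq a_tr_t/\rho$.

Finally, we partition $\R^d$ into congruent half open cubes of diameter $\rho$. Two cubes are \emph{neighbours} if their distance is at most one. Each cube has at most $N$ neighbours, itself included, where $N$ depends only on $d$ and $L$.

\section{Convergence for an arbitrary population}

Hypotheses \ref{hyp:kernel} and \ref{hyp:bounded} are in force in this whole section. We follow the quantities
\[
\cD_t=\E\big[m_t|\Delta_t|^2\big],\qquad \cA_t=\EE\big[a_tr_t^2\big],\qquad \cB_t=\EE[\one_{E_t}],\qquad \cK_t=\EE\,|k_{t+1}-k_t|,
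\]
where $E_t=\{a_t\leq\frac14,\ r_{t+1}\leq2\rho\}$ is the set of distant pairs that become close in one step.

\subsection{Preliminary results}
By \eqref{eq:Delta} and the symmetry of $a_t$, every bounded $Y:\Omega\to\R^d$ satisfies
\begin{equation}\label{eq:sym}
\E[m_t\Delta_t\cdot Y]=-\tfrac12\,\EE\big[a_tZ_t\cdot(Y-Y')\big].
\end{equation}
To allow the full step $\eta_t=1$, we need to know that the interaction graph is uniformly far from being bipartite.

\begin{lemma}\label{lem:cubes}
For every bounded $Y:\Omega\to\R^d$,
\[
\E\big[m_t|Y|^2\big]\leq(3N+2)\,\EE\big[a_t|Y+Y'|^2\big].
\]
\end{lemma}

\begin{proof}
Let $I=\EE[a_t|Y+Y'|^2]$. For a cube $Q$, let
\[
\Omega_Q=\{X_t\in Q\},\qquad p_Q=\PP(\Omega_Q),\qquad I_Q=p_Q\int_{\Omega_Q}|Y|^2\,d\PP .
\]
On $\Omega_Q\times\Omega_Q$ we have $a_t\geq\frac12$, and
\[
\iint_{\Omega_Q\times\Omega_Q}|Y+Y'|^2=2I_Q+2\Big|\int_{\Omega_Q}Y\,d\PP\Big|^2 .
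\]
Hence $\sum_QI_Q\leq I$.

Now consider two neighbours $Q$ and $Q'$. If $p_{Q'}\leq p_Q$, then $\iint_{\Omega_Q\times\Omega_{Q'}}a_t|Y|^2\leq I_Q$. If $p_{Q'}>p_Q$, the inequality $|Y|^2\leq2|Y+Y'|^2+2|Y'|^2$ gives
\[
\iint_{\Omega_Q\times\Omega_{Q'}}a_t|Y|^2\leq2\iint_{\Omega_Q\times\Omega_{Q'}}a_t|Y+Y'|^2+2I_{Q'} .
\]
Summing over all pairs of neighbours yields $\EE[a_t|Y|^2]\leq NI+2I+2NI$.
\end{proof}

The next lemma says that the cutoff varies at first order only on pairs at an intermediate distance. Such pairs contribute to $\cA_t$.

\begin{lemma}\label{lem:k}
Let $\delta_t=|Z_{t+1}-Z_t|$. Everywhere on $\Omega^2$,
\begin{equation}\label{eq:kpoint}
|k_{t+1}-k_t|\leq C\,\one_{\{\rho/2\leq r_t\leq3\rho\}}\,\delta_t+C\,a_t\delta_t^2+\one_{E_t}.
\end{equation}
Consequently,
\begin{equation}\label{eq:K}
\cK_t\leq C\big(\eta_t\sqrt{\cA_t\cD_t}+\eta_t\cD_t+\cB_t\big).
\end{equation}
\end{lemma}

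\begin{proof}
If $\rho/2\leq r_t\leq3\rho$, we use that $k$ is Lipschitz. If $r_t<\rho/2$, then $a_t\geq\frac12$, and $k_{t+1}\neq k_t$ forces $\delta_t>\rho/2$. The second term of \eqref{eq:kpoint} covers this case. If $r_t>3\rho$, then $k_{t+1}\neq k_t$ forces $r_{t+1}<2\rho$ and $\delta_t>\rho$. The second term covers this case when $a_t>\frac14$, and the third one does otherwise.

To obtain \eqref{eq:K}, note that $\one_{\{\rho/2\leq r_t\leq3\rho\}}\leq Ca_tr_t$ and $\delta_t\leq\eta_t(|\Delta_t|+|\Delta_t'|)$. By symmetry and the Cauchy--Schwarz inequality,
\[
\EE[a_tr_t\delta_t]\leq2\eta_t\sqrt{\cA_t\cD_t},\qquad \EE[a_t\delta_t^2]\leq4\eta_t^2\cD_t. \qedhere
\]
\end{proof}

\subsection{Convergence of the learning procedure}

\subsubsection{Decrease of the potential}

\begin{lemma}\label{lem:potential}
For every $t$,
\[
\cJ(X_{t+1})-\cJ(X_t)\leq-c\,(\eta_t\cD_t+\cB_t).
\]
In particular $\sum_t(\eta_t\cD_t+\cB_t)\leq C$, with a constant independent of $R$.
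\end{lemma}

\begin{proof}
For $r,\tilde r\geq0$ we can write
\[
\Phi(\tilde r)-\Phi(r)=w(r)(\tilde r^2-r^2)-b(r,\tilde r),\qquad b(r,\tilde r)=\int_r^{\tilde r}2s\,\big(w(r)-w(s)\big)\,ds .
\]
Since $w$ is non increasing, $b\geq0$. On $E_t$ we have $r_t>6\rho$ and $r_{t+1}\leq2\rho$, hence
\[
b(r_t,r_{t+1})\geq\int_{2\rho}^{6\rho}2s\big(\tfrac12-\tfrac14\big)ds=8\rho^2 .
\]
Next, let $I=\EE[a_t|\Delta_t+\Delta_t'|^2]$. The parallelogram identity gives $\EE[a_t|\Delta_t-\Delta_t'|^2]=4\cD_t-I$. Using \eqref{eq:sym} with $Y=\Delta_t$, we find
\[
\EE\big[a_t(r_{t+1}^2-r_t^2)\big]=-4\eta_t\cD_t+\eta_t^2(4\cD_t-I)=-\eta_t\big(4(1-\eta_t)\cD_t+\eta_tI\big).
\]
By Lemma \ref{lem:cubes}, the right hand side is at most $-\eta_t\cD_t/(3N+2)$. This proves the first claim. The second follows from $0\leq\cJ\leq1$.
\end{proof}

\begin{remark}\label{rem:bridge}
The potential alone does not control the distance travelled. In \eqref{eq:HK}, place a small mass $\varepsilon$ at $0$ and masses $(1-\varepsilon)/2$ at $\pm\frac34$. As long as the two clusters are at distance at least one, their positions are multiplied at each step by $(1-\varepsilon)/(1+\varepsilon)$. They travel a distance close to $\frac14$ in about $1/\varepsilon$ steps, while $\cJ$ decreases by only $O(\varepsilon)$. In this example $\cD_t$ has order $\varepsilon^2$, whereas $\cA_t$ has order $\varepsilon$, like the speed of the clusters. This suggests proving that $\cA_t$ is summable.
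\end{remark}

\subsubsection{A second Lyapunov functional}
Taking $Y=X_t$ in \eqref{eq:sym} shows that the second moment would decrease at rate $\cA_t$ if it were weighted by $m_t$ and these weights were frozen. We have no control on the variation of $m_t$, so we use $\widetilde m_t$ instead and define
\[
W_t=\E\big[\widetilde m_t|X_t|^2\big]\in[0,R^2].
\]

\begin{lemma}\label{lem:second}
For every $t$,
\[
W_{t+1}-W_t\leq-\tfrac12\eta_t\cA_t+CR^4(\eta_t\cD_t+\cB_t).
\]
\end{lemma}

\begin{proof}
We start from the decomposition
\[
W_{t+1}-W_t=\E\big[(\widetilde m_{t+1}-\widetilde m_t)|X_{t+1}|^2\big]+2\eta_t\E[\widetilde m_t\,X_t\cdot\Delta_t]+\eta_t^2\E\big[\widetilde m_t|\Delta_t|^2\big].
\]
The first term is at most $R^2\cK_t$. By \eqref{eq:ak}, the last one is at most $2\eta_t\cD_t$. For the middle one, \eqref{eq:sym} gives $2\E[m_tX_t\cdot\Delta_t]=-\cA_t$, while \eqref{eq:ak} gives
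\[
\big|\E[(\widetilde m_t-m_t)X_t\cdot\Delta_t]\big|\leq CR\,\EE\big[a_tr_t|\Delta_t|\big]\leq CR\sqrt{\cA_t\cD_t}.
\]
With \eqref{eq:K}, we obtain
\[
W_{t+1}-W_t\leq-\eta_t\cA_t+CR^2\big(\eta_t\sqrt{\cA_t\cD_t}+\eta_t\cD_t+\cB_t\big),
\]
and we conclude by Young's inequality.
\end{proof}

\begin{corol}\label{cor:sum}
We have $\sum_t\eta_t\cA_t\leq CR^4$ and $\sum_t\cK_t\leq CR^2$.
\end{corol}

\begin{proof}
The first bound follows by summing Lemma \ref{lem:second} and applying Lemma \ref{lem:potential}. The second then follows from \eqref{eq:K} and the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Finite length of the trajectories}
Corollary \ref{cor:sum} controls the interactions between clusters. To control the motion inside a cluster, we show that the best responses of two nearby agents agree up to second order.

\begin{lemma}\label{lem:contraction}
For every $t$, we have $\EE\big[k_t|\widehat X_t-\widehat X_t'|\big]\leq C\cA_t$.
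\end{lemma}

\begin{proof}
We drop the index $t$. Let $\mu$ be the law of $X$ and let $\sigma=\E'[ar^2]/m$. Then $\E[m\sigma]=\cA$, and $|\Delta|^2\leq\sigma$ by Jensen's inequality. We claim that, almost everywhere on $\{r\leq2\rho\}$,
\begin{equation}\label{eq:quad}
|\widehat X-\widehat X'|\leq C(\sigma+\sigma'+r^2).
\end{equation}
Fix such a pair of agents. By symmetry we may assume that $m\geq m'>0$. For $y\in\R^d$, write $u=|y-X|$ and $u'=|y-X'|$. We have
\[
|w(u)-w(u')|\leq C\big(w(u)u+w(u')u'\big).
\]
To see this, say that $u\leq u'$. If $u\geq\rho$, the left hand side is at most $w(u)u/\rho$. Otherwise $u'<3\rho$, and it is at most $1-w(u')\leq2Lw(u')u'$.

Since $\int w(u')(y-\widehat X')\,\mu(dy)=0$, we may write
\[
m(\widehat X-\widehat X')=\int\big(w(u)-w(u')\big)(y-\widehat X')\,\mu(dy).
\]
Moreover $|y-\widehat X'|\leq u'+\sqrt{\sigma'}\leq u+r+\sqrt{\sigma'}$. Therefore
\begin{align*}
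m|\widehat X-\widehat X'|&\leq C\int\Big(w(u)u\big(u+r+\sqrt{\sigma'}\big)+w(u')u'\big(u'+\sqrt{\sigma'}\big)\Big)\mu(dy)\\
&\leq C\big(m(\sigma+r^2+\sigma')+m'\sigma'\big),
\end{align*}
which gives \eqref{eq:quad}. We multiply \eqref{eq:quad} by $k$ and integrate. Since $k\leq2a$, each of $\EE[k\sigma]$, $\EE[k\sigma']$ and $\EE[kr^2]$ is at most $2\cA$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:kernel} and \ref{hyp:bounded}, and let $(X_t)_{t\in\mathbb N}$ be generated by \eqref{eq:FP} with any learning rates $(\eta_t)_{t\in\mathbb N}\subset[0,1]$. Then
\begin{equation}\label{eq:energy}
\sum_{t\geq0}\eta_t\,\EE\Big[w\big(|X_t-X_t'|\big)\,|X_t-X_t'|\Big]\leq CR^4,
\end{equation}
and
\[
\sum_{t\geq0}|X_{t+1}-X_t|<+\infty\quad\text{almost surely.}
\]
In particular, $X_t$ converges to a limit $X_\infty$ almost surely and in $L^p$ for every $p<\infty$. If $\sum_t\eta_t=+\infty$, the law of $X_\infty$ is supported by finitely many points whose mutual distances are at least one.
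\end{thm}

\begin{proof}
\textit{First step: proof of \eqref{eq:energy}.}
Let $s_t=\EE[k_tr_t]$. If $k_{t+1}>k_t$ then $r_{t+1}\leq2\rho\leq1$, so that
\[
k_{t+1}r_{t+1}\leq k_tr_{t+1}+|k_{t+1}-k_t| .
\]
By \eqref{eq:FP}, we also have $r_{t+1}\leq(1-\eta_t)r_t+\eta_t|\widehat X_t-\widehat X_t'|$. Lemma \ref{lem:contraction} then yields
\[
s_{t+1}\leq(1-\eta_t)s_t+C\eta_t\cA_t+\cK_t .
\]
Since $s_0\leq1$, summing and using Corollary \ref{cor:sum} gives $\sum_t\eta_ts_t\leq CR^4$. By \eqref{eq:ak} we have $\EE[a_tr_t]\leq s_t+C\cA_t$, and \eqref{eq:energy} follows.

\smallskip
\textit{Second step: almost every agent keeps a neighbourhood of positive mass.}
Corollary \ref{cor:sum} implies that $\sum_t\E|\widetilde m_{t+1}-\widetilde m_t|<+\infty$. Hence $\widetilde m_t$ converges almost surely to some $\widetilde m_\infty$. Let $N_R$ be the number of cubes meeting the closed ball of radius $R$. If $X_t(\omega)$ belongs to the cube $Q$, then $\widetilde m_t(\omega)\geq\PP(X_t\in Q)$. It follows that $\PP(\widetilde m_t<\varepsilon)\leq N_R\,\varepsilon$ for all $t$ and all $\varepsilon>0$. By Fatou's lemma the same bound holds for $\widetilde m_\infty$. Therefore
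\[
\liminf_{t\to\infty}m_t\geq\tfrac12\widetilde m_\infty>0\quad\text{almost surely.}
\]

\smallskip
\textit{Third step: convergence.}
From \eqref{eq:Delta}, we have $m_t|X_{t+1}-X_t|\leq\eta_t\E'[a_tr_t]$. By \eqref{eq:energy}, the series $\sum_tm_t|X_{t+1}-X_t|$ is thus integrable, and so it is almost surely finite. The second step allows us to remove the factor $m_t$. Convergence in $L^p$ follows from $|X_t|\leq R$.

\smallskip
\textit{Fourth step: the limit is clustered.}
If $\sum_t\eta_t=+\infty$, Corollary \ref{cor:sum} shows that $\cA_t\to0$ along a subsequence. The kernel $w$ is positive and non increasing on $[0,1)$, so $\liminf_ta_tr_t^2>0$ almost everywhere on the set $\{0<|X_\infty-X_\infty'|<1\}$. By Fatou's lemma this set is negligible. Hence two distinct points of the support of the law of $X_\infty$ are at distance at least one. This support is bounded, so it is finite.
\end{proof}

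\subsection{Interpretation of the result}
With $\Omega=[0,1]$, $d=1$, $w=\one_{[0,1)}$ and $\eta_t=1$, Theorem \ref{thm:main} proves the conjecture of \cite{BHT}, with almost sure convergence in place of convergence in measure. That article also bounds from below the distance between the limiting clusters of a regular profile, under the assumption that the dynamics converges. This assumption can now be dropped.

The choice $\eta_t=1/(t+1)$ corresponds to agents who adopt the average of all their past best responses, as in classical fictitious play. They also end up in finitely many clusters.

Finally, the constant in \eqref{eq:energy} does not depend on the population. When $\eta_t=1$, there are at most $CR^4/\varepsilon$ steps at which $\EE[a_tr_t]\geq\varepsilon$, however many agents there are. The example of Remark \ref{rem:bridge} shows that the order $1/\varepsilon$ is optimal.

\section{Freezing time of finite populations}

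\subsection{Introduction}
We now take $\Omega=\{1,\dots,n\}$ with the uniform measure, $\eta_t=1$, and $w=\one_{[0,1)}$ or $w=\one_{[0,1]}$. Thus $\rho=1/12$ and the constants depend only on $d$. The \emph{freezing time} is
\[
\tau=\inf\{t:\ X_{t+1}=X_t\}.
\]
When a step $t$ is fixed, we write $x_i=X_t(i)$ and $\Delta_i=\Delta_t(i)$, and a superscript $+$ on a quantity depending on time denotes its value at step $t+1$. Agents $i$ and $j$ are joined by an \emph{edge} when $a_{ij}=w(|x_i-x_j|)$ equals one. An edge is \emph{long} if its length is at least $\rho/4$. A step is \emph{active} if it has a long edge.

\begin{lemma}\label{lem:inactive}
At most $n$ of the steps $t<\tau$ are not active.
\end{lemma}

\begin{proof}
At a step that is not active, two agents with a common neighbour are at distance less than $\rho/2$, and so they are neighbours. Every connected component is then complete, and it collapses to a point. If $X_{t+1}\neq X_t$, the number of distinct opinions strictly decreases. This number never increases, because agents who share an opinion move together.
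\end{proof}

\begin{corol}\label{cor:bounded}
If the initial opinions lie in a ball of radius $R\geq1$, then $\tau\leq CR^4n^2$.
\end{corol}

\begin{proof}
By translation, we may centre the ball at the origin. At an active step $\cA_t\geq c/n^2$. By Corollary \ref{cor:sum} there are at most $CR^4n^2$ such steps, and we conclude with Lemma \ref{lem:inactive}.
\end{proof}

\subsection{A bound below $n^4$}
For $R$ of order $n$, Corollary \ref{cor:bounded} is weaker than the bound of \cite{Mar}. We therefore modify the second functional in two ways. We replace the square by a convex function of linear growth centred at the agents, and we give weight only to large clusters.

We fix a threshold $M\in[1,n]$ and use the following quantities, which are not normalised by $n$:
\[
\nu_i=\sum_ja_{ij},\qquad \widetilde\nu_i=\sum_jk(|x_i-x_j|),\qquad \theta_i=\max\{\widetilde\nu_i-M,0\},
\]
\[
D_t=n^2\cD_t=\sum_i\nu_i|\Delta_i|^2,\qquad B_t=n^2\cB_t .
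\]
Let $\ell_i$ be the number of long edges at $i$. Then $\theta_i\leq\widetilde\nu_i\leq\nu_i\leq\widetilde\nu_i+\ell_i$ and $\sum_i\nu_i\leq n^2$. Lemma \ref{lem:potential} reads
\begin{equation}\label{eq:budget}
\sum_t(D_t+B_t)\leq Cn^2 .
\end{equation}

Let $\phi(z)=\sqrt{1+|z|^2}$. This function satisfies $|\nabla\phi|\leq1$ and $(1+|z|^2)^{-3/2}I\leq D^2\phi(z)\leq I$. For $y\in\R^d$, identity \eqref{eq:sym} gives
\begin{equation}\label{eq:virial}
\cV(y):=-\sum_i\nu_i\Delta_i\cdot\nabla\phi(x_i-y)=\frac12\sum_{i,j}a_{ij}(x_i-x_j)\cdot\big(\nabla\phi(x_i-y)-\nabla\phi(x_j-y)\big).
\end{equation}
Every term of the last sum is nonnegative. A long edge with an endpoint within distance $2$ of $y$ contributes at least $c$. Applying the Cauchy--Schwarz inequality to the first sum, we obtain
\begin{equation}\label{eq:local}
c\,\#\{\text{long edges with an endpoint within distance $2$ of }y\}\leq\cV(y)\leq n\sqrt{D_t}.
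\end{equation}
We finally set
\[
U_t=\sum_{i,j}\theta_i\theta_j\,\phi(x_i-x_j),\qquad G_t=\sum_j\theta_j\cV(x_j)\geq0 .
\]
The quantity $G_t$ is the main term in the decrease of $U_t$. The first lemma shows that it is large whenever the potential decreases slowly.

\begin{lemma}\label{lem:gain}
At every active step, $D_t\,(G_t+nM)\geq c$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a connected component containing a long edge, and let $v=\sum_{i\in\Gamma}\nu_i$. No edge leaves $\Gamma$, so \eqref{eq:virial} remains true when all sums are restricted to $\Gamma$. Taking for $y$ an endpoint of the long edge, we find
\begin{equation}\label{eq:vD}
c\leq\sum_{i\in\Gamma}\nu_i|\Delta_i|\leq\sqrt{vD_t}.
\end{equation}

Next we show that, for every $j\in\Gamma$, some long edge has an endpoint within distance $2$ of $x_j$. Suppose that this fails. Then the neighbours of $j$ lie within $\rho/4$ of $x_j$. Their own neighbours lie within $\rho/2$ of $x_j$, and so they are neighbours of $j$. Thus $\Gamma$ consists of the neighbours of $j$ and contains no long edge, which is a contradiction. By \eqref{eq:local}, we deduce that
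\[
G_t\geq c\sum_{j\in\Gamma}\theta_j\geq c\Big(\sum_{j\in\Gamma}\widetilde\nu_j-nM\Big).
\]

Let $n_Q$ be the number of agents of $\Gamma$ in the cube $Q$. Then
\[
v\leq\sum_{Q,Q'\text{ neighbours}}n_Qn_{Q'}\leq N\sum_Qn_Q^2\leq N\sum_{j\in\Gamma}\widetilde\nu_j .
\]
Hence $v\leq C(G_t+nM)$, and the claim follows from \eqref{eq:vD}.
\end{proof}

The second lemma bounds the two errors created by the weights.

\begin{lemma}\label{lem:errors}
At every step,
\begin{align}
\sum_i(\nu_i-\theta_i)|\Delta_i|&\leq\sqrt{nMD_t}+Cn^{3/2}M^{-1/2}D_t,\label{eq:err1}\\
\sum_i\max\{\theta_i^+-\theta_i,0\}&\leq Cn^{3/2}M^{-1}(D_t+B_t).\label{eq:err2}
\end{align}
\end{lemma}

\begin{proof}
\textit{First step: long edges at agents of large degree.}
Let $H=\{i:\nu_i>M\}$ and $\Lambda=\sum_{i\in H}\ell_i$. A cube containing an agent of $H$ has a neighbour containing more than $M/N$ agents. There are thus at most $N^2n/M$ cubes containing an agent of $H$. Applying \eqref{eq:local} at the centre of each of them gives
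\begin{equation}\label{eq:Lambda}
\Lambda\leq C\,\frac{n^2}{M}\sqrt{D_t}.
\end{equation}

\smallskip
\textit{Second step: proof of \eqref{eq:err1}.}
For every $i$, we have $0\leq\nu_i-\theta_i\leq\min\{\nu_i,M\}+\ell_i\one_{\{i\in H\}}$. Since $\ell_i\leq\nu_i$, the Cauchy--Schwarz inequality bounds the left hand side of \eqref{eq:err1} by $\sqrt{nMD_t}+\sqrt{\Lambda D_t}$. If $\Lambda>0$, there is a long edge, and \eqref{eq:local} gives $n\sqrt{D_t}\geq c$. Together with \eqref{eq:Lambda}, this yields $\Lambda\leq Cn^3D_t/M$ in all cases, and \eqref{eq:err1} follows.

\smallskip
\textit{Third step: proof of \eqref{eq:err2}.}
Let $\delta_{ij}=|\Delta_i-\Delta_j|$, and let $e_{ij}$ be the sum of the last two terms of \eqref{eq:kpoint} at the pair $(i,j)$. Then
\[
\sum_{i,j}a_{ij}\delta_{ij}^2\leq4D_t,\qquad\sum_{i,j}e_{ij}\leq C(D_t+B_t).
\]
Let $H'\subset H$ be the set of agents $i$ having more than $M$ agents within distance $3\rho$. Let $P$ be the set of pairs $(i,j)$ such that $i\in H'$ and $\rho/2\leq|x_i-x_j|\leq3\rho$. These pairs are long edges, so $|P|\leq\Lambda$.

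If $i\notin H'$, we apply \eqref{eq:kpoint} to the agents $j$ at distance more than $3\rho$ from $i$. This gives $\widetilde\nu_i^+\leq M+\sum_je_{ij}$, and so $\theta_i^+\leq\sum_je_{ij}$. If $i\in H'$, we use $|\theta_i^+-\theta_i|\leq|\widetilde\nu_i^+-\widetilde\nu_i|$ and apply \eqref{eq:kpoint} to all $j$. Altogether,
\begin{equation}\label{eq:incr}
\sum_i\max\{\theta_i^+-\theta_i,0\}\leq C\sum_{(i,j)\in P}\delta_{ij}+C(D_t+B_t)\leq C\sqrt{|P|D_t}+C(D_t+B_t).
\end{equation}

Suppose now that $P$ contains a pair $(i,j)$. Each agent within distance $3\rho$ of $x_i$ is a neighbour of both $i$ and $j$, because $6\rho<1$. It is also at distance at least $\rho/4$ from one of them. There are more than $M$ such agents, hence at least $M/2$ long edges at $i$ or $j$. By \eqref{eq:local}, we have $n\sqrt{D_t}\geq cM$, and \eqref{eq:Lambda} gives $|P|\leq Cn^3D_t/M^2$. This bound is trivial when $P$ is empty. Inserting it in \eqref{eq:incr} and using $M\leq n$ proves \eqref{eq:err2}.
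\end{proof}

\begin{thm}\label{thm:freezing}
For every $d\geq1$, there exists a constant $C_d$ such that any configuration of $n$ agents in $\R^d$ freezes in at most $C_d\,n^{39/10}$ steps.
\end{thm}

\begin{proof}
\textit{First step: reduction to a configuration of diameter at most $n$.}
Start with one group for each agent, and repeatedly merge two groups whose convex hulls are at distance at most one. By induction, a group of $p$ agents has diameter at most $p-1$. When the process stops, the convex hulls are at mutual distance greater than one. By induction on $t$, each group stays in its initial convex hull and never interacts with another group. It is therefore enough to treat a single group. We may thus assume that $0\leq\phi(x_i-x_j)\leq2n$ at all steps. In particular $0\leq U_t\leq2n^5$.

\smallskip
\textit{Second step: decrease of $U_t$.}
We write
\[
U_{t+1}-U_t=\sum_{i,j}(\theta_i^+\theta_j^+-\theta_i\theta_j)\,\phi(x_i^+-x_j^+)+\sum_{i,j}\theta_i\theta_j\big(\phi(x_i^+-x_j^+)-\phi(x_i-x_j)\big).
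\]
We have $\theta_i^+\theta_j^+-\theta_i\theta_j=(\theta_i^+-\theta_i)\theta_j^++\theta_i(\theta_j^+-\theta_j)$, and the weights sum to at most $n^2$. Hence the first sum is at most $4n^3\sum_i\max\{\theta_i^+-\theta_i,0\}$.

For the second sum we use Taylor's formula, the bound $D^2\phi\leq I$ and the fact that $\nabla\phi$ is odd. This sum is at most
\[
2\sum_j\theta_j\sum_i\theta_i\,\Delta_i\cdot\nabla\phi(x_i-x_j)+2n^2D_t\leq-2G_t+2n^2\sum_i(\nu_i-\theta_i)|\Delta_i|+2n^2D_t,
\]
where we replaced $\theta_i$ by $\nu_i$ and used \eqref{eq:virial}. By Lemma \ref{lem:errors} and $M\leq n$, we obtain
\[
2G_t\leq U_t-U_{t+1}+Cn^{9/2}M^{-1}(D_t+B_t)+Cn^{5/2}M^{1/2}\sqrt{D_t}.
\]
The time $\tau$ is finite by Corollary \ref{cor:bounded}. We sum over $t<\tau$ and use \eqref{eq:budget}, which also gives $\sum_{t<\tau}\sqrt{D_t}\leq Cn\sqrt\tau$. This yields
\begin{equation}\label{eq:sumG}
\sum_{t<\tau}G_t\leq Cn^{13/2}M^{-1}+Cn^{7/2}M^{1/2}\tau^{1/2}.
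\end{equation}

\smallskip
\textit{Third step: conclusion.}
We may assume that $\tau\geq2n$. By Lemma \ref{lem:inactive}, at least $\tau/2$ of the steps $t<\tau$ are active. Lemma \ref{lem:gain}, the Cauchy--Schwarz inequality and \eqref{eq:budget} give
\[
\tau^2\leq C\Big(\sum_{t<\tau}\sqrt{D_t(G_t+nM)}\Big)^2\leq Cn^2\Big(\sum_{t<\tau}G_t+\tau nM\Big).
\]
We insert \eqref{eq:sumG} and choose $M=n^{7/10}$. We find
\[
\tau^2\leq C\big(n^{39/5}+n^{117/20}\,\tau^{1/2}+n^{37/10}\,\tau\big).
\]
One of the three terms on the right is at least a third of $\tau^2$, and each case implies $\tau\leq Cn^{39/10}$.
\end{proof}

\subsection{Remaining questions}
We have no reason to think that the exponent $39/10$ is optimal, and the true order of the freezing time may well be $n^2$. In dimension one, Theorem \ref{thm:freezing} is weaker than the known bound $O(n^3)$. The dependence on $d$ comes only from the number $N$ of neighbours of a cube, and we do not know whether it can be removed. Finally, all our arguments use the symmetry of the kernel, so they do not apply to agents with different confidence radii.

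\end{document}
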